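# A short proof that étale and v-gerbes agree on perfectoid spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Long, Wang, Wu and Yi proved that, for a rigid group $G$, the $G$-gerbes on a perfectoid space are the same in the étale topology and in the v-topology. We give a shorter and more elementary proof. A single functor-of-points argument identifies the centre of $G$ in both topologies. We then write down a quasi-inverse to the direct image.

## 1. Introduction

Let $K$ be a complete non-archimedean field over $\mathbb Q_p$. Let $G$ be a rigid group over $K$, that is, a group object in adic spaces locally of finite type over $\operatorname{Spa}(K,K^\circ)$. It need not be commutative, connected or quasi-compact.

Let $X$ be a perfectoid space over $K$, and let $\nu\colon X_v\to X_{\mathrm{et}}$ be the natural morphism of sites. On sheaves and stacks, $\nu_*$ is restriction to étale $X$-spaces. The functor $Y\mapsto \operatorname{Hom}_K(Y,G)$ defines sheaves $G_v$ and $G_{\mathrm{et}}=\nu_*G_v$.

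For a sheaf of groups $H$ on a site $E$, let $\operatorname{Gerb}(E;H)$ be the 2-category of $H$-gerbes in the sense of [Gir, IV.2.2.2]. The definition is recalled in §3.

**Theorem** ([LWWY, Theorem 1.1]). *Every $G_v$-gerbe on $X_v$ is trivial étale locally on $X$, and*
$$\nu_*\colon \operatorname{Gerb}(X_v;G_v)\longrightarrow \operatorname{Gerb}(X_{\mathrm{et}};G_{\mathrm{et}})$$
*is a well-defined equivalence of 2-categories.*

### Previous work

Heuer [Heu] proved the analogue for torsors, and the comparison in all degrees for commutative $G$. This extended results of Scholze for $\mathbb G_a$ and of Kedlaya–Liu for $\mathrm{GL}_n$. The centre of a connected rigid group over an algebraically closed field was constructed in [HWZ].

The only proof of the Theorem that I know is the one in [LWWY]. It has four parts.

1. The centre $Z$ of $G$ is constructed by Galois descent.
2. The sheaf $Z_v$ is identified with the centre of $G_v$ using closed immersions of diamonds. For $G_{\mathrm{et}}$ a relative density theorem is proved, using full faithfulness of the diamond functor, exactness of completed tensor products, and bases of Banach spaces.
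3. The functor $\nu_*$ is defined using Giraud's criterion for a non-abelian gerbe to come from the base, and direct images of sheaves of inner and outer automorphisms.
4. Full faithfulness follows from Giraud's theorem on Hom-stacks of gerbes. Essential surjectivity follows from descent for $\infty$-sheaves of gerbes.

### What is new

The statement is not new. The proof is simplified in two ways.

First, parts 1 and 2 are replaced by Lemma 1. As in [LWWY, §2.2], we take $Z$ to be the common centraliser of the classical points of $G$, and use reducedness to see that it is central. The new observation is that the equations of $Z$ describe its points on every perfectoid space $Y$ using only finite étale covers of $Y$. These covers belong to both sites, so both centres are identified at once.

Second, parts 3 and 4 are replaced by an explicit quasi-inverse:
$$\Phi(\mathcal F)=\nu^{-1}(\mathcal F^\sharp)\wedge^{\nu^{-1}Z_{\mathrm{et}}}G_v. \tag{1}$$
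Here $\mathcal F^\sharp$ is the abelian gerbe of objects of $\mathcal F$ with a suitable trivialisation of their automorphism group. It is remarked in [LWWY, §1.1] that a quasi-inverse cannot be defined as for torsors, by pullback and contracted product. Formula (1) shows that it can, once one passes to $\mathcal F^\sharp$.

The principle that non-abelian gerbes are governed by the centre is Giraud's [Gir, IV.3.3]. A contracted-product form for Lie groupoids appears in [LSX, §3]. We prove what we need directly from the definitions.

### Results used

We use no result of [LWWY]. Besides basic facts on affinoid algebras, the two sites and stackification, we use the following. The analytic inputs (A) and (B) are also inputs of [LWWY]. The facts (C) and (D) concern only abelian gerbes.

**(A)** [Heu, Theorem 1.1]. For every rigid group $G$ over $K$, every $G_v$-torsor on a perfectoid space over $K$ is trivial étale locally. If $G$ is commutative, then $R^i\nu_*G_v=0$ for $i>0$.

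**(B)** [Far, Proposition 1]. Every rigid group over $K$ is smooth, hence reduced.

**(C)** [Gir, IV.3.4]. For an abelian sheaf $A$, an $A$-gerbe has a class in $H^2(E,A)$. The class is compatible with restriction, and vanishes exactly when the gerbe has a global object.

**(D)** [Gir, II.3 and V.1]. The functor $\nu_*$ on stacks has a left adjoint $\nu^{-1}$. If $A$ is abelian and $\mathcal A$ is an $A$-gerbe, then $\nu^{-1}\mathcal A$ is a $\nu^{-1}A$-gerbe. The unit $\mathcal A\to\nu_*\nu^{-1}\mathcal A$ acts on automorphism sheaves by the unit $A\to\nu_*\nu^{-1}A$.

In particular, let $\mathcal B$ be a $B$-gerbe with $B$ abelian. Then adjoint morphisms $\nu^{-1}\mathcal A\to\mathcal B$ and $\mathcal A\to\nu_*\mathcal B$ act on automorphism sheaves by adjoint homomorphisms.

## 2. The centre

Write $\operatorname{Cent}(H)$ for the centre of a sheaf of groups $H$. Its sections over $Y$ are the elements of $H(Y)$ that commute with $H(Y')$ for every $Y'\to Y$ in the site.

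**Lemma 1.** *There is a commutative rigid subgroup $Z\subset G$ with $Z_v=\operatorname{Cent}(G_v)$ and $Z_{\mathrm{et}}=\operatorname{Cent}(G_{\mathrm{et}})$.*

*Proof.* A *classical point* of $G$ is an element $x\in G(L)$, where $L$ is a finite extension of $K$ in a fixed algebraic closure. Let $T$ be a rigid or perfectoid space over $K$. Say that $g\in G(T)$ *centralises* $x$ if $g$ and $x$ commute in $G(T_L)$.

The identity of $G$ is a Zariski-closed point. Its preimage under the map $G_L\to G$, $g\mapsto gxg^{-1}x^{-1}$, is therefore cut out by a coherent ideal $I_x\subset\mathcal O_G\otimes_KL$. Put
$$J=\sum_{L,\,x,\,\lambda}(\mathrm{id}\otimes\lambda)(I_x)\subset\mathcal O_G,$$
where $x$ runs over $G(L)$ and $\lambda$ over the $K$-linear maps $L\to K$. Each summand is a coherent ideal. Affinoid algebras are Noetherian, so finitely many summands suffice on each affinoid open. Thus $J$ is coherent and defines a closed rigid subspace $Z\subset G$.

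A map $g\colon T\to G$ centralises $x$ exactly when $I_x$ pulls back to zero in $\mathcal O_T\otimes_KL$. This holds exactly when $(\mathrm{id}\otimes\lambda)(I_x)$ pulls back to zero in $\mathcal O_T$ for every $\lambda$. Hence
$$Z(T)=\{g\in G(T): g\text{ centralises every classical point}\}. \tag{2}$$
This is a subgroup of $G(T)$, so $Z$ is a rigid group.

By (2), the commutator map $Z\times G\to G$ is trivial on $Z(L)\times G(L)$ for every finite $L/K$. So the ideal of the preimage of the identity vanishes at every classical point of $Z\times G$. Affinoid algebras are Jacobson, and $Z\times G$ is reduced by (B). The ideal is therefore zero. Thus $Z$ is central in $G$, and in particular commutative.

Finally, let $\tau$ be either topology and let $Y\in X_\tau$. We have just shown that $Z(Y)\subset\operatorname{Cent}(G_\tau)(Y)$. Conversely, each $Y_L\to Y$ is finite étale, so it is a morphism of $X_\tau$. A section of $\operatorname{Cent}(G_\tau)$ over $Y$ therefore centralises every classical point. By (2), it lies in $Z(Y)$. ∎

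## 3. Frames

Let $H$ be a sheaf of groups on a site $E$. A *gerbe* is a stack in groupoids that locally has objects, any two of which are locally isomorphic.

Let $\mathcal G$ be a gerbe. A *frame* of $x\in\mathcal G(U)$ is an isomorphism $\varphi\colon H|_U\to\underline{\operatorname{Aut}}(x)$. Framed objects form a stack $\operatorname{Fr}(\mathcal G)$. Its arrows $(x,\varphi)\to(y,\psi)$ are the arrows $u\colon x\to y$ with $u\varphi(h)=\psi(h)u$ for all local sections $h$ of $H$.

In these terms Giraud's definition reads as follows. An *$H$-gerbe* is a gerbe with a *banding*. A banding gives, for each object $x$, a section of the quotient sheaf of frames of $x$ modulo inner automorphisms, compatibly with restrictions and with isomorphisms of objects. Call a frame *admissible* if it represents this section. Admissible frames exist locally.

A morphism of $H$-gerbes is a morphism of stacks that carries admissible frames to admissible frames. The 2-morphisms are the natural isomorphisms. If $H$ is abelian, each object has exactly one admissible frame, and we use it to identify $\underline{\operatorname{Aut}}(x)$ with $H$.

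For an $H$-gerbe $\mathcal G$, let $\mathcal G^\sharp\subset\operatorname{Fr}(\mathcal G)$ be the full substack of admissibly framed objects. It is 2-functorial in $\mathcal G$, because the components of a natural isomorphism respect the induced frames.

**Lemma 2.**

(a) *If $\mathcal G$ is an $H$-gerbe, then $\mathcal G^\sharp$ is a $\operatorname{Cent}(H)$-gerbe.*

(b) *Let $\mathcal A$ and $\mathcal G$ be gerbes and $s\colon\mathcal A\to\operatorname{Fr}(\mathcal G)$ a morphism. There is a unique banding of $\mathcal G$ by $H$ for which $s$ lands in $\mathcal G^\sharp$.*

(c) *Let $F$ be a morphism of stacks between $H$-gerbes. Suppose that, locally on $E$, it carries some admissible frame to an admissible frame. Then $F$ is an equivalence of $H$-gerbes.*

*Proof.* (a) Objects exist locally. To compare $(x,\varphi)$ and $(y,\psi)$, we may localise so that $x=y$ and $\psi(k)=\varphi(hkh^{-1})$ for some section $h$ of $H$. Then $\varphi(h)$ is an arrow $(x,\varphi)\to(x,\psi)$. The automorphisms of $(x,\varphi)$ are the $\varphi(z)$ with $z$ central, and every arrow respects this identification.

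(b) Write $s(a)=(x_a,\varphi_a)$. Given $x$, choose locally an object $a$ and an arrow $u\colon x_a\to x$. Transport $\varphi_a$ along $u$ to get a frame of $x$.

For a second choice $(a',u')$, there is locally an arrow $w\colon a\to a'$. Then $(a',u')$ gives the same frame as $(a,u's(w))$. So the two frames differ by conjugation by an automorphism of $x$. Their classes therefore glue and define a banding. Compatibility with isomorphisms forces this definition, which gives uniqueness.

(c) By (a), all admissibly framed objects are locally isomorphic. So $F$ preserves all admissible frames. It is then bijective on automorphism sheaves, and hence on the sheaves $\underline{\operatorname{Isom}}(x,y)$, which are torsors under them. It is locally essentially surjective because both stacks are gerbes. A fully faithful, locally essentially surjective morphism of stacks is an equivalence. ∎

Now let $A$ be an abelian sheaf, $\rho\colon A\to\operatorname{Cent}(H)$ a homomorphism, and $\mathcal A$ an $A$-gerbe. A *$\rho$-map* $\mathcal A\to\mathcal G^\sharp$ is a morphism that acts on automorphism sheaves by $\rho$.

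**Lemma 3.** *There is an $H$-gerbe $\mathcal A\wedge^AH$ with a $\rho$-map $\iota\colon\mathcal A\to(\mathcal A\wedge^AH)^\sharp$. For every $H$-gerbe $\mathcal G$, every $\rho$-map $s\colon\mathcal A\to\mathcal G^\sharp$ induces an equivalence of $H$-gerbes*
$$\tilde s\colon\mathcal A\wedge^AH\xrightarrow{\ \sim\ }\mathcal G.$$
*These constructions are 2-functorial in $\mathcal A$ and in $(\mathcal A,\mathcal G,s)$ respectively.*

*Proof.* Form the prestack with the same objects as $\mathcal A$, whose sheaf of arrows from $a$ to $b$ is the quotient of $\underline{\operatorname{Isom}}_{\mathcal A}(a,b)\times H$ by the relations
$$[uz,h]=[u,\rho(z)h]\qquad(z\in A).$$
Define composition by $[u,h]\circ[u',h']=[uu',hh']$. This is well defined because $A$ commutes with the arrows of $\mathcal A$ and $\rho(A)$ is central in $H$.

Let $\mathcal A\wedge^AH$ be the associated stack. It is a gerbe because $\mathcal A$ is. Each object $a$ has the frame $h\mapsto[1,h]$, and the arrows $[u,1]$ respect these frames. Lemma 2(b) now gives the banding and the $\rho$-map $\iota$.

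Given $s$, write $s(a)=(x_a,\varphi_a)$, and put
$$\tilde s(a)=x_a,\qquad \tilde s[u,h]=s(u)\varphi_a(h)\quad\text{for }u\colon a\to b.$$
This respects the relations because $s$ is a $\rho$-map. It respects composition because the arrows $s(u)$ respect frames. So it extends to the associated stack. It carries the frame $h\mapsto[1,h]$ to $\varphi_a$, and is therefore an equivalence by Lemma 2(c).

For functoriality, a morphism $f$ of $A$-gerbes induces $f\wedge H\colon[u,h]\mapsto[f(u),h]$. A natural isomorphism with components $\theta_a$ induces one with components $[\theta_a,1]$. Finally, let $F\colon\mathcal G\to\mathcal G'$ be a morphism of $H$-gerbes. The components of an isomorphism $F^\sharp s\cong s'f$ respect frames. So the same components define an isomorphism $F\tilde s\cong\tilde s'(f\wedge H)$, compatibly with composition. ∎

## 4. Proof of the Theorem

Let $Z$ be the commutative rigid group of Lemma 1.

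**Step 1: the direct image.** Let $\mathcal G$ be a $G_v$-gerbe. By Lemmas 1 and 2(a), $\mathcal G^\sharp$ is a $Z_v$-gerbe. By (A) we have $R^2\nu_*Z_v=0$, so its class vanishes on an étale cover of $X$. By (C), it has an object $(x,\varphi)$ over each member $U$ of that cover.

The functor $y\mapsto\underline{\operatorname{Isom}}(x,y)$, with $G_v$ acting through $\varphi$, identifies $\mathcal G|_U$ with the trivial $G_v$-gerbe of $G_v$-torsors, by Lemma 2(c). This proves the first assertion of the Theorem.

Let $V\to U$ be étale. For $y\in\mathcal G(V)$, the isomorphisms from $x$ to $y$ form a $G_v$-torsor on $V$. For $(y,\psi)\in\mathcal G^\sharp(V)$, the isomorphisms from $(x,\varphi)$ to $(y,\psi)$ form a $Z_v$-torsor on $V$. By (A), both have sections étale locally. Hence the stacks $\nu_*\mathcal G$ and $\nu_*(\mathcal G^\sharp)$ are gerbes on $X_{\mathrm{et}}$.

Restricting frames to the étale site gives a morphism $\nu_*(\mathcal G^\sharp)\to\operatorname{Fr}(\nu_*\mathcal G)$. By Lemma 2(b), $\nu_*\mathcal G$ has a unique $G_{\mathrm{et}}$-banding for which restrictions of admissible frames are admissible. This is the direct image banding of the Theorem. By Lemma 2(c), the restriction of a morphism of $G_v$-gerbes is a morphism of $G_{\mathrm{et}}$-gerbes. So $\nu_*$ is a well-defined 2-functor.

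By Lemma 1, $\nu_*Z_v=Z_{\mathrm{et}}=\operatorname{Cent}(G_{\mathrm{et}})$. Restriction of frames is therefore a morphism of $Z_{\mathrm{et}}$-gerbes, and hence an equivalence
$$\nu_*(\mathcal G^\sharp)\xrightarrow{\ \sim\ }(\nu_*\mathcal G)^\sharp. \tag{3}$$
It is natural in $\mathcal G$.

**Step 2: the quasi-inverse.** Let $\rho\colon\nu^{-1}Z_{\mathrm{et}}\to Z_v=\operatorname{Cent}(G_v)$ be the counit. If $\mathcal F$ is a $G_{\mathrm{et}}$-gerbe, then $\mathcal F^\sharp$ is a $Z_{\mathrm{et}}$-gerbe. By (D) and Lemma 3, formula (1) defines a 2-functor
$$\Phi\colon\operatorname{Gerb}(X_{\mathrm{et}};G_{\mathrm{et}})\to\operatorname{Gerb}(X_v;G_v).$$

Let $\mathcal G$ be a $G_v$-gerbe. The equivalence (3) and the counit give a $\rho$-map
$$\nu^{-1}\big((\nu_*\mathcal G)^\sharp\big)\simeq\nu^{-1}\nu_*(\mathcal G^\sharp)\longrightarrow\mathcal G^\sharp.$$
By Lemma 3, it induces an equivalence $\Phi(\nu_*\mathcal G)\xrightarrow{\sim}\mathcal G$.

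Let $\mathcal F$ be a $G_{\mathrm{et}}$-gerbe. The adjoint of the $\rho$-map $\iota\colon\nu^{-1}(\mathcal F^\sharp)\to(\Phi\mathcal F)^\sharp$, followed by (3), is a morphism of $Z_{\mathrm{et}}$-gerbes
$$\mathcal F^\sharp\longrightarrow\nu_*\big((\Phi\mathcal F)^\sharp\big)\simeq(\nu_*\Phi\mathcal F)^\sharp.$$
Apply Lemma 3 on $X_{\mathrm{et}}$, with the identity of $Z_{\mathrm{et}}$ in place of $\rho$, to the identity of $\mathcal F^\sharp$ and to this morphism. We obtain equivalences
$$\mathcal F\xleftarrow{\ \sim\ }\mathcal F^\sharp\wedge^{Z_{\mathrm{et}}}G_{\mathrm{et}}\xrightarrow{\ \sim\ }\nu_*\Phi\mathcal F.$$

The adjunction, the equivalence (3) and the constructions of Lemma 3 are all 2-functorial. So these equivalences are pseudonatural in $\mathcal G$ and $\mathcal F$. Thus $\Phi\nu_*\simeq\mathrm{id}$ and $\nu_*\Phi\simeq\mathrm{id}$, and $\nu_*$ is an equivalence of 2-categories. ∎

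## References

[Far] L. Fargues, *Groupes analytiques rigides $p$-divisibles*, Math. Ann. 374 (2019), 723–791.

[Gir] J. Giraud, *Cohomologie non abélienne*, Grundlehren Math. Wiss. 179, Springer, 1971.

[Heu] B. Heuer, *$G$-torsors on perfectoid spaces*, Épijournal Géom. Algébrique 10 (2026), Article 2; arXiv:2207.07623.

[HWZ] B. Heuer, A. Werner and M. Zhang, *$p$-adic Simpson correspondences for principal bundles in abelian settings*, arXiv:2308.13456.

[LSX] C. Laurent-Gengoux, M. Stiénon and P. Xu, *Non-abelian differentiable gerbes*, Adv. Math. 220 (2009), 1357–1427; arXiv:math/0511696.

[LWWY] X. Long, Y. Wang, X. Wu and R. Yi, *$G$-gerbes on perfectoid spaces*, arXiv:2511.15126 (2025).
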